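# A telescoping proof that Golomb codes are optimal under exponential costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baer proved that, for every geometric source and every $a>0$, a Golomb code minimizes the exponential mean length $\log_a\sum_i p_i a^{n_i}$. We give a one-page proof from first principles. Counting leaves bounds the cost of any code from below by a series. The inequality $y(1-y)\le q(1-q)$, where $q$ is the number $a\theta^m$ closest to $1/2$, then makes the series telescope. The proof uses no Huffman algorithm, no approximation by finite sources and no existence theorem. The same argument determines all optimal codes over a code alphabet of any size.

## 1. The theorem and its earlier proofs

Fix $0<\theta<1$ and $a>0$, and let $p_i=(1-\theta)\theta^i$ for $i=0,1,2,\dots$. A prefix code with codeword lengths $n_0,n_1,\dots$ has the possibly infinite penalty

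$$
L_a=\log_a\sum_{i\ge0}p_i a^{n_i}\quad(a\ne1),\qquad L_1=\sum_{i\ge0}p_in_i .
$$

The *tree* of a code consists of all prefixes of its codewords. The codewords are its *leaves*, and the other nodes are *internal*. A binary tree is *full* if every internal node has two children.

Given $k\ge1$, put $h=\lceil\log_2k\rceil$. Take a full binary tree with $k$ leaves, all at depth $h-1$ or $h$, and list these leaves as $b_0,\dots,b_{k-1}$, shorter words first. For $k=1$ the word $b_0$ is empty. The *Golomb code* $G_k$ [1] encodes $i=jk+r$, where $0\le r<k$, as $1^j0b_r$. Only the lengths matter, so we use the equivalent codewords $b_r1^j0$.

**Theorem 1** (Baer [3, Theorem 1]). *Let $k$ be the least positive integer such that*

$$
a(\theta^k+\theta^{k+1})\le1. \tag{1}
$$

*Then $G_k$ minimizes $L_a$ among all binary prefix codes.*

Baer specifies $k$ by $\theta^k+\theta^{k+1}\le 1/a<\theta^{k-1}+\theta^k$, and takes $k=1$ if no positive integer satisfies this. That is the same $k$, since the left side of (1) decreases to zero.

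### Earlier proofs

For $a=1$, the theorem is due to Gallager and Van Voorhis [2]. They construct finite reduced sources, follow Huffman's algorithm on them, and pass to a limit. This remains the standard method; see [7] and the recent overview in [8].

Also for $a=1$, Golin [4] avoided Huffman's algorithm by treating a tree as an integer sequence and deriving the properties of optimal sequences. He thereby characterized all optimal codes. Ma [5] describes optimal codes as least-cost paths in an infinite graph.

For general $a$, the only proof I know is Baer's, which adapts [2]. It uses:

1. the optimality of the exponential Huffman algorithm for finite sources;
2. a lemma that a two-queue implementation of this algorithm is correct;
3. a lemma that its last merges form a complete tree;
4. a family of reduced sources and an analysis of their merge order;
5. a theorem that an optimal infinite code exists;
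6. a limiting comparison of that code with the finite ones.

### What is new

The main contribution is the proof in Section 2. It uses none of these six ingredients and cites no result. It compares an arbitrary code directly with $G_k$, and treats $a<1$, $a=1$, $a>1$ and the unary case together.

Describing a tree by level counts and summing its cost level by level are known ideas [4, 5, 6]. The simplification comes from keeping only the bounds $1\le m_\ell\le2^\ell$ on the number $m_\ell$ of internal nodes at depth $\ell$, and discarding all constraints between levels. After the substitution $y_\ell=a\theta^{m_\ell}$, a telescoping sum solves this relaxed problem.

Section 3 gives two by-products that are not needed for Theorem 1. The first describes all optimal $D$-ary codes for geometric sources; nonbinary codes and the description of all optima are both proposed in the conclusion of [3]. The second is a direct proof of Baer's theorem on maximal pointwise redundancy. The separate results of [3] on light-tailed sources and buffer overflow are not treated here.

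## 2. Proof of Theorem 1

Take any binary prefix code. Write $\Pr(n>\ell)$ for the total probability of the symbols with $n_i>\ell$, and put

$$
J=\sum_{i\ge0}p_i\,(1+a+\dots+a^{n_i-1})=\sum_{\ell\ge0}a^\ell\Pr(n>\ell).
$$

Then $L_1=J$, and $L_a=\log_a(1+(a-1)J)$ for $a\neq1$. For every $a>0$ this is strictly increasing in $J$, so it suffices to minimize $J$. A star will mark quantities belonging to $G_k$.

### Step 1. Count leaves

Let $m_\ell$ be the number of internal nodes at depth $\ell$. The code is infinite, so $1\le m_\ell\le2^\ell$. Let $N_\ell$ be the number of codewords of length at most $\ell$.

Cutting the tree at depth $\ell$ gives a finite binary tree with $m_0+\dots+m_{\ell-1}$ internal nodes and $N_\ell+m_\ell$ leaves. Such a tree has at most one more leaf than it has internal nodes. Also, any $N_\ell$ symbols have total probability at most $1-\theta^{N_\ell}$. Hence

$$
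\Pr(n>\ell)\ \ge\ \theta^{N_\ell}\ \ge\ \theta^{\,1+m_0+\dots+m_{\ell-1}-m_\ell}. \tag{2}
$$

Put $y_\ell=a\theta^{m_\ell}$ and

$$
S_j=\frac1{y_j}+\frac{y_j}{y_{j+1}}+\frac{y_jy_{j+1}}{y_{j+2}}+\cdots\ =\ \frac1{y_j}+y_jS_{j+1}.
$$

Multiplying (2) by $a^\ell$ and summing gives $J\ge a\theta S_0$.

The code $G_k$ has nondecreasing lengths and a full tree. Both inequalities in (2) are therefore equalities for it, and $J^*=a\theta S_0^*$. It has no codeword shorter than $h$, and at each depth $\ell\ge h$ its internal nodes are the $k$ words of the form $b_r1\cdots1$. Thus

$$
m_\ell^*=2^\ell\quad(\ell<h),\qquad m_\ell^*=k\quad(\ell\ge h).
$$

It remains to show that $S_0\ge S_0^*$.

### Step 2. Telescope

For $m\ge1$, the number $a\theta^{m+1}$ is strictly closer to $1/2$ than $a\theta^m$ exactly when their sum exceeds $1$. By (1), this happens exactly when $m<k$. So $q=a\theta^k$ is a closest such number to $1/2$, and $a\theta^m>1/2$ for $1\le m<k$.

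Put $\mu=q(1-q)$. Since $0<q<1$, we have $0<\mu\le1/4$. Since $q$ is closest to $1/2$, we have $y_\ell(1-y_\ell)\le\mu$, that is, $\mu/y_\ell\ge1-y_\ell$. Therefore, for every $t>j$,

$$
\mu S_j\ \ge\ \sum_{\ell=j}^{t-1}y_j\cdots y_{\ell-1}\,(1-y_\ell)\ =\ 1-y_j\cdots y_{t-1}.
$$

If $S_j$ is finite, its terms $y_j\cdots y_{t-1}/y_t$ tend to zero. As $y_t\le a$, so does $y_j\cdots y_{t-1}$. Hence, for every code and every $j$,

$$
S_j\ \ge\ 1/\mu\ \ge\ 4. \tag{3}
$$

For the Golomb code, $S_h^*=q^{-1}(1+q+q^2+\cdots)=1/\mu$. So $S_h\ge S_h^*$.

### Step 3. Go back to the root

Let $0\le j<h$, and suppose that $S_{j+1}\ge S_{j+1}^*$. Since $m_j\le2^j=m_j^*<k$, we have $y_j\ge y_j^*>1/2$. The function $y\mapsto 1/y+yS_{j+1}^*$ is increasing for $y>1/2$, because its derivative $S_{j+1}^*-1/y^2$ is positive there by (3). Thus

$$
S_j\ \ge\ \frac1{y_j}+y_jS_{j+1}^*\ \ge\ \frac1{y_j^*}+y_j^*S_{j+1}^*\ =\ S_j^*.
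$$

By downward induction, $S_0\ge S_0^*$. Therefore $J\ge a\theta S_0\ge a\theta S_0^*=J^*$. ∎

## 3. Two by-products

### 3.1 All optimal codes, over any code alphabet

Let the code alphabet have $D\ge2$ letters, and put $d=D-1$. A tree is now *full* if every internal node has $D$ children. For $a=1$, nonbinary codes were studied by Abrahams [9], and the description of all optimal codes is due to Golin [4].

**Theorem 2.** *Let $k$ be the least positive integer such that*

$$
a\theta^{dk}(1+\theta+\dots+\theta^{d})\le1. \tag{4}
$$

*Put $K=\{k\}$ if (4) is strict, and $K=\{k,k+1\}$ otherwise. A $D$-ary prefix code minimizes $L_a$ if and only if its tree is full, its lengths are nondecreasing, and*

$$
m_\ell=D^\ell\ \text{ when }D^\ell<k,\qquad m_\ell\in K\ \text{ when }D^\ell\ge k. \tag{5}
$$

*There is exactly one optimal length sequence if (4) is strict, and there are uncountably many otherwise.*

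**Proof.** *Construction.* Consider any sequence satisfying (5) and $m_\ell\le D^\ell$, for example $m_\ell^*=\min(D^\ell,k)$. It has $m_0=1$, and $m_{\ell+1}\le Dm_\ell$ because $k+1\le Dk$. So we can build a full tree level by level, declaring $m_{\ell+1}$ of the $Dm_\ell$ nodes at depth $\ell+1$ to be internal.

The sequence is bounded, so every internal node has a leaf below it. In particular there are infinitely many leaves. Assigning the symbols to them in order of depth gives a code of the stated kind.

This code has $Dm_\ell-m_{\ell+1}$ words of length $\ell+1$, so $(m_\ell)$ and the length sequence determine each other. The last assertion of the theorem therefore follows from the characterization, which we now prove by the same three steps.

*Step 1.* A finite $D$-ary tree with $I$ internal nodes has at most $1+dI$ leaves, with equality exactly when it is full. So (2) becomes

$$
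\Pr(n>\ell)\ge\theta^{N_\ell}\ge\theta^{\,1+d(m_0+\dots+m_{\ell-1})-m_\ell}.
$$

The first inequality is tight for all $\ell$ exactly when the lengths are nondecreasing. Put

$$
y_\ell=a\theta^{dm_\ell},\qquad T_j=\sum_{\ell\ge j}y_j\cdots y_{\ell-1}\,\theta^{-m_\ell}.
$$

Then $J\ge\theta T_0$. When $T_0$ is finite, equality holds exactly when the tree is full and the lengths are nondecreasing.

*Step 2.* Let $f(m)=\theta^m(1-a\theta^{dm})$. We have

$$
f(m+1)-f(m)=(1-\theta)\theta^m\left[a\theta^{dm}(1+\theta+\dots+\theta^d)-1\right].
$$

So $K$ is the set of maximizers of $f$ on the positive integers. The maximum $\nu=f(k)$ is positive by (4). Thus $\nu\theta^{-m_\ell}\ge1-y_\ell$, with equality exactly when $m_\ell\in K$.

If $T_j$ is finite, then $y_j\cdots y_{t-1}\to0$, and telescoping gives

$$
\nu T_j-1=\sum_{\ell\ge j}y_j\cdots y_{\ell-1}\left[\nu\theta^{-m_\ell}-(1-y_\ell)\right].
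$$

If $m_\ell\in K$ for all $\ell\ge j$, then $T_j$ is indeed finite, since these $m_\ell$ are bounded and $y_\ell\le a\theta^{dk}<1$. Hence $T_j\ge1/\nu$ always, with equality exactly when $m_\ell\in K$ for all $\ell\ge j$.

*Step 3.* Write $g_s(m)=\theta^{-m}+sa\theta^{dm}$, so that $T_j=g_{T_{j+1}}(m_j)$. The function $g_{1/\nu}$ is convex, and

$$
g_{1/\nu}(m)=\frac1\nu+\theta^{-m}\left(1-\frac{f(m)}\nu\right).
$$

Its least minimizer among the positive integers is therefore $k$, so it is strictly decreasing on $\{1,\dots,k\}$. The same holds for $g_s$ with $s\ge1/\nu$, since $g_s-g_{1/\nu}$ is nonincreasing.

Let $h=\lceil\log_Dk\rceil$. Step 2 gives $T_h\ge1/\nu=T_h^*$. For $j<h$, downward induction gives

$$
T_j\ \ge\ g_{T_{j+1}^*}(m_j)\ \ge\ g_{T_{j+1}^*}(D^j)\ =\ T_j^*,
$$

with equality throughout exactly when $T_{j+1}=T_{j+1}^*$ and $m_j=D^j$. So $T_0\ge T_0^*$, with equality exactly when (5) holds. Together with Step 1 and the construction, this proves the theorem. ∎

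### 3.2 Maximal pointwise redundancy

Baer derives the next result from Theorem 1 by a limit in the penalty, with a second limit in $\theta$ for the boundary cases. The leaf count proves it directly.

**Theorem 3** (Baer [3, Theorem 4]). *For $k=\lceil-1/\log_2\theta\rceil$, the code $G_k$ minimizes $\sup_i(n_i+\log_2p_i)$ among binary prefix codes.*

**Proof.** We must minimize $M=\sup_i2^{n_i}\theta^i$. The choice of $k$ says that $2\theta^k\le1<2\theta^{k-1}$. Use the notation of Step 1 in Section 2, with this $k$ and with $a=2$, and put $t_\ell=y_0\cdots y_{\ell-1}/y_\ell$.

One of the symbols $0,\dots,N_\ell$ has length greater than $\ell$. So (2) gives

$$
M\ge2^{\ell+1}\theta^{N_\ell}\ge4\theta t_\ell\qquad\text{for every }\ell.
$$

For $G_k$ the second inequality is an equality, and every symbol $i$ of length $\ell+1$ has $i\ge N_\ell^*$. Hence $M^*=4\theta\sup_\ell t_\ell^*$. The ratio $t_{\ell+1}^*/t_\ell^*=(y_\ell^*)^2/y_{\ell+1}^*$ exceeds $1$ for $\ell<h$ and is at most $1$ for $\ell\ge h$. So $M^*=4\theta t_h^*$.

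Now take any code. If $m_\ell<k$ for all $\ell$, then $2\ge y_\ell\ge2\theta^{k-1}>1$ for all $\ell$, so $t_\ell\to\infty$ and $M=\infty$.

Otherwise, let $\ell$ be the first depth with $m_\ell\ge k$. Then $\ell\ge h$ and $y_\ell\le y_h^*$. Also $y_j\ge y_j^*$ for $j<h$, and $y_j>1$ for $h\le j<\ell$. Thus $t_\ell\ge t_h^*$, and $M\ge M^*$. ∎
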